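# The coarse Banach–Stone theorem: the sharp stability constant, and distortion beyond 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T:C(X)\to C(Y)$ be a coarse $(M,L)$-quasi-isometry. For $M<\sqrt2$ we show that the optimal constant in the estimate of the distance from $T$ to an isometry is $1-\sqrt{2-M^2}$. We then pass the threshold $\sqrt2$ for countable compacta. If $X$ is countable, then $M^2<2.064\ldots$ forces $Y$ to be homeomorphic to $X$. If $X$ is a finite union of convergent sequences, then $M^2<3$ suffices, and $3$ is optimal.

## 1. Introduction

Throughout, $X$ and $Y$ are nonempty compact Hausdorff spaces and scalars are real. Let $M\ge1$ and $L\ge0$. A bijection $T:C(X)\to C(Y)$ with inverse $S$ is an **$(M,L)$-equivalence** if
$$\|Tf-Tf'\|\le M\|f-f'\|+L,\qquad \|Sg-Sg'\|\le M\|g-g'\|+L$$
for all $f,f',g,g'$. No continuity is assumed. Up to replacing $L$ by $ML$, these are the bijective coarse $(M,L)$-quasi-isometries of Górak [G1].

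As shown in [G1, §1], every coarse quasi-isometry is at bounded distance from a bijective one with the same $M$. It is also shown there that an $(M,L)$-equivalence exists, for some $L$, whenever the net distance satisfies $d_N(C(X),C(Y))<M^2$.

### Previous results

**Linear maps.** Amir [A] and Cambern [Ca] proved that an isomorphism of distortion less than $2$ forces $X$ and $Y$ to be homeomorphic. Cohen [Co] showed that $2$ is optimal. Gordon [Go] showed that for countable compacta the optimal bound is $3$.

**The nonlinear threshold.** After work of Jarosz [J] and of Dutrieux and Kalton [DK], Górak [G1] proved that $M^2<6/5$ forces a homeomorphism. Galego and Porto da Silva [GP1] improved this to $M^2<2$, which is optimal for general compacta; see also [GP2]. Górak [G1, §4] asks specifically about countable compacta and about the convergent sequence. I know of no nonlinear bound larger than $2$ in either case. For non-surjective bi-Lipschitz embeddings, $2$ is the exact threshold for detecting the Cantor–Bendixson height [PS].

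**The distance to an isometry.** For $M^2<6/5$ and $T0=0$, Górak obtained an isometry $I$ with
$$\|Tf-If\|\le 26(M-1)\|f\|+\Delta .$$
He asked for the optimal coefficient in [G2, §4]. The estimate was improved for $L=0$ in [GP1]. That bound, which I quote from memory and use only for comparison, is $\|MTf-If\|\le(M^2-1)\|f\|$. It gives the coefficient $M+1-2/M\sim3(M-1)$. Approximation of linear isomorphisms by weighted composition operators is studied in [GP3].

### New results

Put
$$c(M)=1-\sqrt{2-M^2}=(M-1)+O\big((M-1)^2\big).$$

**Theorem A.** *Let $T:C(X)\to C(Y)$ be an $(M,L)$-equivalence with $M<\sqrt2$. There are a homeomorphism $\varphi:X\to Y$ and a continuous $\lambda:X\to\{\pm1\}$ such that the isometry $If(\varphi(x))=\lambda(x)f(x)$ satisfies, for every $c>c(M)$,*
$$\|Tf-Tf'-I(f-f')\|\le c\,\|f-f'\|+C(M,c)\,L\qquad(f,f'\in C(X)).$$
*If $L=0$ or $M\le 7/5$, one may take $c=c(M)$. For every $M\in[1,\sqrt2)$, the statement is false for $c<c(M)$.*

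Write $X^{(\alpha)}$ for the Cantor–Bendixson derivatives of $X$, and $X'=X^{(1)}$.

**Theorem B.** *Suppose there is an $(M,L)$-equivalence $C(X)\to C(Y)$ with $M^2<3$. If one of $X'$, $Y'$ is finite, then $|X'|=|Y'|$. In particular, if $X=[0,\omega k]$ with $1\le k<\omega$, then $Y$ is homeomorphic to $X$. For each $k$ this fails at $M^2=3$.*

Let $\gamma=4\cos(2\pi/9)-1=2.064\ldots$, the root in $(2,3)$ of $t^3+3t^2-9t-3$.

**Theorem C.** *Suppose there is an $(M,L)$-equivalence $C(X)\to C(Y)$ with $M^2<\gamma$. For every ordinal $\alpha$, if one of $X^{(\alpha)}$, $Y^{(\alpha)}$ is finite, then $|X^{(\alpha)}|=|Y^{(\alpha)}|$. In particular, if $X$ is countable, then $Y$ is homeomorphic to $X$.*

Theorem A gives Górak's theorem with the optimal coefficient over the whole optimal range of $M$. Theorem B determines the exact threshold for the convergent sequence, and shows that
$$d_N\big(C[0,\omega k],\,C[0,\omega(k+1)]\big)=3 .$$
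By Theorems B and C, the threshold for the class of all countable compacta lies in $[\gamma,3]$, so it is strictly larger than the general threshold $2$. I do not determine its exact value.

Several ingredients are borrowed. Testing with peak functions goes back to [Ca, J, G1]. The triangle-inequality estimates around a peak are in the spirit of [PS]. Section 4 combines approximate midpoints and the idea of Gorelik's principle (see [BL, Ch. 10] and [GKL]) with Gordon's test function of norm $3$. The proofs use the Brouwer and Borsuk–Ulam theorems, and the Mazurkiewicz–Sierpiński theorem [MS]: a countable compact space is determined up to homeomorphism by the index and the cardinality of its last nonempty derivative.

A **bump at $x$ in $U$** is a continuous function $u_U$ with $0\le u_U\le1$, $u_U(x)=1$ and $u_U=0$ outside $U$. As $U$ runs through the open neighbourhoods of $x$, for every continuous $v$ and every real $h$ we have
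$$\limsup_U\|v-hu_U\|\le\max\{\|v\|,\ |v(x)-h|\}.\tag{1}$$

## 2. Proof of Theorem A

We assume $L>0$ until the end of the proof. Put
$$K=M^2-1,\qquad b_0=MK/2<M/2,\qquad s_0=M-2b_0>0 .$$

**Lemma 1.** *Let $y\in Y$, and let $F:C(Y)\to\mathbb R$ satisfy $|F(g)-F(g')|\le M\|g-g'\|+L$. Suppose that*
$$F(g)-F(g')\ge(M-2b)\|g-g'\|-\Delta\quad\text{whenever }(g-g')(y)=\|g-g'\|.$$
*Then for all $g,g'$,*
$$|F(g)-F(g')-(M-b)(g-g')(y)|\le b\|g-g'\|+\Delta+L .$$

*Proof.* Let $k=g-g'$, $p=(\|k\|+k(y))/2$ and $q=(\|k\|-k(y))/2$. Set $k_1=\min(p,k+q)$ and $k_2=k_1-k$. Then $\|k_1\|=k_1(y)=p$ and $\|k_2\|=k_2(y)=q$. Comparing $g$ and $g'$ with $g'+k_1=g+k_2$ gives
$$(M-2b)p-Mq-\Delta-L\le F(g)-F(g')\le Mp-(M-2b)q+\Delta+L .$$
This is the assertion. ∎

The next lemma reproves the homeomorphism theorem of [GP1] in the form we need.

**Lemma 2.** *There are a homeomorphism $\varphi:X\to Y$, a continuous $\lambda:X\to\{\pm1\}$ and a constant $C_0=C_0(M)$ such that, for every $x\in X$,*
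$$\lambda(x)(Sg-Sg')(x)\ge s_0\|g-g'\|-C_0L\quad\text{if }(g-g')(\varphi x)=\|g-g'\|,\tag{2}$$
$$\lambda(x)(Tf-Tf')(\varphi x)\ge s_0\|f-f'\|-C_0L\quad\text{if }(f-f')(x)=\|f-f'\|.\tag{3}$$

*Proof.* Fix $x$. For $g\in C(Y)$, $\rho>0$ and $\tau=\pm1$, call $(y,\sigma)\in Y\times\{\pm1\}$ *$\tau$-good at $(g,\rho)$* if
$$\tau\,\big(S(g+\rho k)-Sg\big)(x)\ge s_0\rho-5L\quad\text{whenever }\|k\|\le1,\ \sigma k(y)=\tau .$$

*Existence.* Put $h=MK\rho+(2M^2+M+1)L$ and $A_U=Sg-\tau hu_U$, with $u_U$ a bump at $x$. Since $\|g-TA_U\|\ge(h-L)/M$, there are $(y_U,\sigma_U)$ with
$$\tau\sigma_U(g-TA_U)(y_U)\ge(h-L)/M .$$
Let $(y,\sigma)$ be a cluster point of this net. Take $k$ with $\|k\|\le1$ and $\sigma k(y)=\tau$, and let $v=S(g+\rho k)-Sg$. By (1),
$$M^2\rho+(2M+1)L=\frac{h-L}M+\rho\le\limsup_U\|g+\rho k-TA_U\|\le M\max\{\|v\|,|\tau v(x)+h|\}+L .$$
The maximum is therefore at least $M\rho+2L$, whereas $\|v\|\le M\rho+L$. Hence $\tau v(x)+h\ge M\rho+2L$, which gives $\tau v(x)\ge s_0\rho-5L$. So $(y,\sigma)$ is $\tau$-good.

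*Uniqueness.* Put $\rho_0=8L/s_0$. Let $\rho,\rho'\ge\rho_0$ and $\|g-g'\|+|\rho-\rho'|\le L$. Suppose $(y,\sigma)$ is $(+1)$-good at $(g,\rho)$ and $(y',\sigma')$ is $(-1)$-good at $(g',\rho')$. If these pairs differ, there is $k$ with $\|k\|\le1$, $\sigma k(y)=1$ and $\sigma'k(y')=-1$. Then
$$\big(S(g+\rho k)-Sg\big)(x)\ge3L,\qquad \big(S(g'+\rho'k)-Sg'\big)(x)\le-3L .$$
But these two numbers differ by at most $2(M+1)L<5L$, a contradiction.

Thus at each point of $C(Y)\times[\rho_0,\infty)$ there is exactly one good pair, the same for both signs $\tau$. It is locally constant in $(g,\rho)$, hence constant. Call it $(\varphi x,\lambda(x))$. Taking $\tau=\lambda(x)$ gives (2) when $\|g-g'\|\ge\rho_0$. For smaller distances, (2) is trivial with $C_0=9+8M/s_0$.

*Continuity.* Suppose $x_i\to x$ and $(\varphi x_i,\lambda(x_i))\to(y,\sigma)\ne(\varphi x,\lambda(x))$. Choose $k$ with $\|k\|\le1$, $\sigma k=1$ near $y$, and $\lambda(x)k(\varphi x)=-1$. The continuous function $S(\rho_0k)-S0$ is eventually at least $3L$ at $x_i$, and is at most $-3L$ at $x$. This is impossible. By compactness, $\varphi$ and $\lambda$ are continuous.

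*Bijectivity.* The same construction with $T$ and $S$ interchanged gives continuous maps $\psi:Y\to X$ and $\mu:Y\to\{\pm1\}$. Let $y=\varphi x$, and suppose $(\psi y,\mu(y))\neq(x,\lambda(x))$. Choose $w$ with $\|w\|=1$, $\lambda(x)w(x)=1$ and $\mu(y)w(\psi y)=-1$. Then $(T(tw)-T0)(y)\le0$ for large $t$. By (2), Lemma 1 applies to $F(g)=\lambda(x)Sg(x)$ and gives
$$t=F(T(tw))-F(T0)\le b_0Mt+O(1)\qquad(t\to\infty).$$
This is impossible, since $b_0M<1$. So $\psi\circ\varphi=\mathrm{id}$ and $\mu\circ\varphi=\lambda$. By symmetry $\varphi\circ\psi=\mathrm{id}$. Finally, (3) is the analogue of (2) for $(\psi,\mu)$. ∎

Replacing $T$ by $I^{-1}T$, we may assume $X=Y$, $\varphi=\mathrm{id}$ and $\lambda=1$. Say that **$P(b,\Delta)$ holds** if, for both $R=T$ and $R=S$ and for all $x$,
$$(Rf-Rf')(x)\ge(M-2b)\|f-f'\|-\Delta\quad\text{whenever }(f-f')(x)=\|f-f'\| .$$
Lemma 2 gives $P(b_0,C_0L)$. By Lemma 1, $P(b,\Delta)$ implies
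$$\|Rf-Rf'-(M-b)(f-f')\|\le b\|f-f'\|+\Delta+L\qquad(R=T,S).\tag{4}$$

If $M=1$, then $b_0=0$ and (4) is the required estimate. So let $M>1$. Then $K-2b_0^2=K(1-M^2K/2)>0$. The key step is that $P$ improves itself.

**Lemma 3.** *Let $0\le b\le b_0$ and assume $P(b,\Delta)$. Put*
$$q=K-2b^2>0,\qquad b'=\frac{MK}{2+q},\qquad H=(1+b)(\Delta+L).$$
*If $b'\le b$, then $P(b',\Delta')$ holds with*
$$\Delta'=\max\{\,b'H+5L,\ \ \Delta+2(b-b')H/q\,\}.$$

*Proof.* By symmetry it suffices to treat $T$. Let $f-f'=tw$ with $\|w\|=w(x)=1$. If $t<H/q$, the required inequality follows directly from $P(b,\Delta)$, using the second term in $\Delta'$.

Otherwise write $t=t_1+t_2$, where
$$t_1=\frac{2t+H}{2+q},\qquad t_2=\frac{qt-H}{2+q}\ge0 .$$
This choice ensures that
$$N:=Kt_1-t_2=2b^2t_1+H+t_2 .$$
Put $f_1=f'+t_1w$ and $h=Mt_1+L-(Tf_1-Tf')(x)$. Then $0\le h\le2bt_1+\Delta+L$. With bumps $u_U$ at $x$, define
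$$g_U=Tf_1+hu_U,\qquad Q_U=Sg_U .$$

We estimate $\|Q_U-f\|$. By (1), $\limsup_U\|g_U-Tf'\|\le Mt_1+L$. Hence $\limsup_U\|Q_U-f'\|\le M^2t_1+3L$. Since $w(x)=1$, it follows that
$$Q_U-f\le M^2t_1+3L-t+o(1)=N+3L+o(1)\quad\text{on }U .$$
Next, (4) for $S$ gives
$$\|Q_U-f_1-(M-b)hu_U\|\le bh+\Delta+L\le2b^2t_1+H .$$
As $\|f-f_1\|=t_2$ and $(M-b)hu_U\ge0$, we get $Q_U-f\ge-N$ on $X$, and $Q_U-f\le N$ outside $U$. Altogether,
$$\limsup_U\|Q_U-f\|\le N+3L .$$

Now $(g_U-Tf)(x)=Mt_1+L-(Tf-Tf')(x)$, and this is at most $M\|Q_U-f\|+L$. Therefore
$$(Tf-Tf')(x)\ge M(t_1-N)-3ML=Mt-MKt_1-3ML\ge(M-2b')t-b'H-5L .\qquad∎$$

**Iteration.** Let
$$a_*=\tfrac12\big(M+\sqrt{2-M^2}\big),\qquad b_*=\tfrac12\big(M-\sqrt{2-M^2}\big),$$
so that $a_*+b_*=M$ and $a_*^2+b_*^2=1$. The map $b\mapsto b'$ is increasing on $[0,b_0]$, and
$$b-b'=\frac{2(b+M)(b-b_*)(a_*-b)}{M^2+1-2b^2}.$$
Since $b_0'<b_0<a_*$, we have $b_0>b_*$, and the iterates $b_{n+1}=b_n'$ decrease to $b_*$. Lemma 3 gives $P(b_n,\Delta_n)$, where $\Delta_n/L$ depends only on $M$ and $n$. Since $M-b_n\le a_*\le1$, (4) yields
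$$\|Tf-Tf'-(f-f')\|\le(1-M+2b_n)\|f-f'\|+\Delta_n+L .\tag{5}$$
The coefficient decreases to $1-M+2b_*=c(M)$. This proves the estimate for every $c>c(M)$.

**The endpoint.** If $M\le7/5$, then $b_*\le3/5$, so $b_{n+1}(1+b_n)\le0.97$ for large $n$. Put $\Theta_n=\max\{\Delta_n+L,\,200L\}$. For large $n$, Lemma 3 gives
$$\Theta_{n+1}\le\Big(1+\frac{4(b_n-b_{n+1})}{K-2b_0^2}\Big)\Theta_n .$$
The product of these factors converges. Thus $\sup_n\Delta_n\le C(M)L$, and we may let $n\to\infty$ in (5).

If $L=0$, apply the result with every positive $L$ and with $c\in(c(M),1)$. The isometry $I$ does not depend on $L$: two such isometries are within $2c<2$ of each other, whereas distinct isometries of this form are at distance $2$. Let $L\to0$ and then $c\to c(M)$.

**Optimality.** Let $X=Y$ have two points, and let
$$T=\begin{pmatrix}a_*&b_*\\-b_*&a_*\end{pmatrix}.$$
This matrix is orthogonal, so $\|T\|=\|T^{-1}\|=a_*+b_*=M$ on $\ell_\infty^2$. For $f=(t,-t)$ with $t>0$, the first coordinate of $Tf$ is $t\sqrt{2-M^2}$. Both coordinates of $If$ have modulus $t$, for every linear isometry $I$. Hence $\|Tf-If\|\ge c(M)\,t$ for all $t>0$. ∎

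The same example shows that $c(M)$ is also optimal for the quantity $\big||Tf(\varphi x)|-|f(x)|\big|$ estimated in [G1, Theorem 2.1].

## 3. Preliminaries for Theorems B and C

**Rescaling.** Replace $T$ by $f\mapsto (M/r)\,T(rf)$ with $r$ large. For any prescribed $\varepsilon>0$ we then have
$$\|Tf-Tf'\|\le M^2\|f-f'\|+\varepsilon,\qquad\|Sg-Sg'\|\le\|g-g'\|+\varepsilon.\tag{6}$$
From now on $M^2<3$, and $O(\varepsilon)$ denotes a quantity bounded by an absolute constant times $\varepsilon$.

**Continuous approximation.** Suppose a map $F$ from a metric space to a normed space satisfies $\|F(p)-F(p')\|\le C\,d(p,p')+\eta$ with $\eta>0$. A partition of unity subordinate to a cover by small balls gives a continuous map within $2\eta$ of $F$, with values in the convex hull of the range of $F$.

**From cardinalities to homeomorphisms.** Suppose $X$ is countable and $X^{(\alpha)}$ is its last nonempty derivative. Suppose also that $|Y^{(\alpha)}|=|X^{(\alpha)}|$ and that an $(M,L)$-equivalence exists. The image of a countable dense subset of $C(X)$ is $(L+1)$-dense in $C(Y)$, so $C(Y)$ is separable. Hence $Y$ is metrizable and scattered, and therefore countable. By [MS], $Y$ is homeomorphic to $X$. The homeomorphism assertions in Theorems B and C thus follow from the assertions about cardinalities.

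## 4. Proof of Theorem B

Let $B_\Gamma$ denote the closed unit ball of $c_0(\Gamma)$.

**Lemma 4.** *For $\varepsilon\in(0,1)$ and $m\ge1$ there is $\kappa(\varepsilon,m)>0$ with the following property. For every set $\Gamma$ and every $1$-Lipschitz map $\Psi:B_\Gamma\to\ell_\infty^m$, there are a point $z_0$, a radius $r\ge\kappa(\varepsilon,m)$ and a finite set $G\subset\Gamma$ such that $z_0+rB_{\Gamma\setminus G}\subset B_\Gamma$ and*
$$\operatorname{diam}\Psi(z_0+rB_{\Gamma\setminus G})\le\varepsilon r .$$

*Proof.* First let $m=1$ and put $\delta=\varepsilon/4$. The numbers
$$\lambda_j=2^j\sup\{\Psi(u)-\Psi(v):u,v\in B_\Gamma,\ \|u-v\|\le2^{-j}\}\qquad(j\ge0)$$
lie in $[0,1]$. So $\lambda_{j+1}\le\lambda_j+\delta$ for some $j\le1/\delta$. Put $r=2^{-j-1}$. Choose $u,v\in B_\Gamma$, supported in a finite set $G$, with $\|u-v\|\le2r$ and $\Psi(u)-\Psi(v)\ge2r(\lambda_j-\delta)$. Let $z_0=(u+v)/2$.

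Every $p\in z_0+rB_{\Gamma\setminus G}$ lies in $B_\Gamma$ and is within $r$ of both $u$ and $v$. Hence
$$\Psi(u)-r\lambda_{j+1}\le\Psi(p)\le\Psi(v)+r\lambda_{j+1}.$$
This interval has length at most $4\delta r=\varepsilon r$.

For $m>1$, apply the scalar case to the first coordinate, with $\varepsilon\kappa(\varepsilon,m-1)$ in place of $\varepsilon$. Then apply the induction hypothesis to the remaining coordinates on the resulting ball, rescaled to radius $1$. ∎

The next lemma combines a fixed point equation with an antipodal coincidence. Here $\mathbb S^k$ is the Euclidean unit sphere of $\mathbb R^{k+1}$.

**Lemma 5.** *Let $E$ be a finite-dimensional normed space, $\pi:E\to\mathbb R^k$ a linear map, and $\beta:E\times\mathbb S^k\to E$ a bounded continuous map. Then there are $e\in\mathbb S^k$ and $u^+,u^-\in E$ with*
$$u^+=\beta(u^+,e),\qquad u^-=\beta(u^-,-e),\qquad\pi u^+=\pi u^- .$$

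*Proof.* Let $\mathcal H=\mathcal L(\mathbb R^{k+1},E)\times E$, with any norm. For $\xi=(Z,v)\in\mathcal H$ and $e\in\mathbb S^k$, put $\beta^\pm=\beta(Ze\pm v,\pm e)$ and
$$\Phi(\xi,e)=\Big(\langle\,\cdot\,,e\rangle\frac{\beta^++\beta^-}2,\ \frac{\beta^+-\beta^-}2\Big)\in\mathcal H .$$
Replacing $(\xi,e)$ by $(-\xi,-e)$ interchanges $\beta^+$ and $\beta^-$, so $\Phi$ is odd. Choose $\rho>\sup\|\Phi\|$.

The boundary of $\{(\xi,te):\|\xi\|\le\rho,\ 0\le t\le1,\ e\in\mathbb S^k\}$ is a centrally symmetric sphere of dimension $\dim\mathcal H+k$. On it, the map
$$(\xi,te)\mapsto(\xi-t\Phi(\xi,e),\ \pi v)\in\mathcal H\times\mathbb R^k$$
is continuous and odd. By the Borsuk–Ulam theorem it has a zero. At this zero $\|\xi\|<\rho$, so $t=1$. Take $u^\pm=Ze\pm v$. ∎

*Proof of Theorem B.* Put $D=M^2$. By symmetry, it suffices to derive a contradiction from $|Y'|=k<\infty$ and the existence of distinct points $x_0,\dots,x_k\in X'$.

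**Step 1: localization.** Let $\Gamma=Y\setminus Y'$, and identify $c_0(\Gamma)$ with the functions in $C(Y)$ vanishing on $Y'$. Start with (6), with additive error $\varepsilon_0=\varepsilon\kappa(\varepsilon,k+1)$. Each function $g\mapsto Sg(x_i)$ is within $\varepsilon_0$ of the $1$-Lipschitz function
$$g\mapsto\inf_{g'}\big(Sg'(x_i)+\|g-g'\|\big).$$
Apply Lemma 4 to these $k+1$ functions, and replace $S$ by
$$g\mapsto\frac8r\Big(S\big(z_0+\tfrac r8g\big)-Sz_0\Big).$$
After renaming $24\varepsilon$ as $\varepsilon$, we have (6) together with
$$|Sz(x_i)|\le\varepsilon\quad\text{for all $i$, whenever }\|z\|\le8\text{ and }z=0\text{ on }G\cup Y'.\tag{7}$$
Here $G$ is a finite set of isolated points. If $k=0$, then $Y$ is finite and we take $G=Y$.

**Step 2: test functions.** Partition $Y\setminus G$ into $k$ clopen sets, each containing one point of $Y'$. Let $E\subset C(Y)$ be the finite-dimensional space of functions that are constant on each of these sets. Let $P:C(Y)\to E$ be the norm-one projection determined by $Pg=g$ on $G\cup Y'$.

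The set $\{Su:u\in E,\ \|u\|\le4\}$ is covered by finitely many balls of radius $2\varepsilon$. Since the $x_i$ are not isolated, we can choose points $x_i'$ such that the $2k+2$ points $x_i,x_i'$ are distinct and
$$|Su(x_i')-Su(x_i)|\le5\varepsilon\qquad(u\in E,\ \|u\|\le4).\tag{8}$$
Take disjointly supported bumps $v_i$ at $x_i$ and $v_i'$ at $x_i'$. For $e\in\mathbb S^k$ put
$$w_e=\|e\|_\infty^{-1}\sum_i e_i(v_i'-v_i),$$
so that $\|w_e\|=1$ and $w_{-e}=-w_e$.

**Step 3: the topological argument.** The map
$$\beta(u,e)=P\big(u-T(Su+w_e)\big)$$
is bounded by $D+\varepsilon$ and is Lipschitz up to an additive error $4\varepsilon$. Apply Lemma 5 to a continuous approximation of $\beta$, with $\pi u=u|_{Y'}$. We obtain $e$ and $u^\pm\in E$ such that, writing $A^\pm=Su^\pm\pm w_e$,
$$u^+=u^-\text{ outside }G,\qquad\|u^\pm\|\le D+\varepsilon,\qquad\|PTA^\pm\|\le8\varepsilon .\tag{9}$$
By (6) we also have
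$$\|TA^\pm-u^\pm\|\le D+\varepsilon.\tag{10}$$

For small $\varepsilon$, (7) applies to $z=TA^\pm-PTA^\pm$. It follows that $A^\pm(x_i)=O(\varepsilon)$ for every $i$. Choose $i$ with $|e_i|=\|e\|_\infty$, and let $\sigma$ be the sign of $e_i$. Then $Su^\pm(x_i)=\pm\sigma+O(\varepsilon)$, and by (8) the same holds at $x_i'$. Hence
$$(A^+-Su^-)(x_i')=3\sigma+O(\varepsilon).$$

On the other hand, $|TA^+-u^-|\le D+\varepsilon$ outside $G$ by (9) and (10), and $|TA^+-u^-|\le D+9\varepsilon$ on $G$ by (9). So $\|A^+-Su^-\|\le D+10\varepsilon$. Thus $3\le D+O(\varepsilon)$, which is false for small $\varepsilon$.

**Optimality.** This is known from the linear theory [Go], and we recall an example. For convergent sequences $f,g$, put $\delta=(\lim f-\lim g)/2$ and define a convergent sequence $z$ by
$$z_0=3\delta,\qquad z_{2n-1}=\tfrac32(f_n-\delta),\qquad z_{2n}=\tfrac32(g_n+\delta)\qquad(n\ge1).$$
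This operator $c\oplus_\infty c\to c$ has norm at most $3$. Its inverse is given by $f_n=(2z_{2n-1}+z_0)/3$ and $g_n=(2z_{2n}-z_0)/3$, and has norm at most $1$. Add the identity on $k-1$ further copies of $c$ and divide by $\sqrt3$. The result is a $(\sqrt3,0)$-equivalence between $C[0,\omega(k+1)]$ and $C[0,\omega k]$. ∎

## 5. Proof of Theorem C

Fix $D$ with $\max\{2,M^2\}<D<\gamma$, and put
$$\theta=D-2,\qquad a=\frac{3-D}2,\qquad d=\frac{D+1}2,\qquad R=\frac{D^2+3}4,\qquad R'=R-a .$$
These numbers are positive and satisfy
$$2a+\theta=1,\qquad d=2-a=1+\theta+a,\qquad R+R'=Dd .\tag{11}$$
The inequality $D^3+3D^2-9D-3<0$ is equivalent to
$$R>D(R+\theta-1).\tag{12}$$

Assume (6), with $\varepsilon$ small in terms of $D$ and $M$. By symmetry, it suffices to derive a contradiction from $|Y^{(\alpha)}|=k<\infty$ and $|X^{(\alpha)}|\ge k+1$. We construct a closed relation between an open subset of $X$ and $Y$, and show that it is finite-to-one. Such a relation must reach $Y^{(\alpha)}$, but ours will avoid it.

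**Step 1: a direction that $Y^{(\alpha)}$ does not detect.** Choose $k+1$ disjointly supported continuous functions $X\to[0,1]$, each equal to $1$ near a point of $X^{(\alpha)}$. On the unit sphere of their span, apply the Borsuk–Ulam theorem to a continuous approximation of $e\mapsto T((D-1)e)|_{Y^{(\alpha)}}$. We get $e$ in this span with $\|e\|=1$ and
$$T((D-1)e)-T(-(D-1)e)=O(\varepsilon)\quad\text{on }Y^{(\alpha)}.\tag{13}$$
Replacing $e$ by $-e$ if necessary, we have $e=1$ on an open set $\Omega$ that meets $X^{(\alpha)}$.

**Step 2: the relation.** For $x\in\Omega$ and $f\in C(X)$, put
$$N_x^\pm(f)=\max\{\|f\mp\theta e\|,\ |f(x)\mp D|\}.$$
Write $x\sim y$ if there are $\sigma\in\{\pm1\}$ and $c\in\mathbb R$ such that, for all $f\in C(X)$,
$$D-M^2N_x^+(f)-2\varepsilon\ \le\ \sigma Tf(y)-c\ \le\ -D+M^2N_x^-(f)+2\varepsilon .\tag{14}$$
Taking $f=0$ shows that the possible constants $c$ are uniformly bounded. Hence the relation is closed in $\Omega\times Y$.

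*Every $x\in\Omega$ is related to some $y$.* Let $A_U=\theta e+2u_U$, with $u_U$ a bump at $x$. Since $A_U(x)=D$, there are $y_U$ and $\sigma_U$ with
$$\sigma_U\big(TA_U-T(-A_U)\big)(y_U)\ge2D-\varepsilon .$$
Put $c_U=\frac12\sigma_U\big(TA_U+T(-A_U)\big)(y_U)$. By (6), for every $f$,
$$D-M^2\|f-A_U\|-2\varepsilon\le\sigma_UTf(y_U)-c_U\le-D+M^2\|f+A_U\|+2\varepsilon .$$
By (1), any cluster point of $(y_U,\sigma_U,c_U)$ satisfies (14).

*No $x\in\Omega$ is related to a point of $Y^{(\alpha)}$.* We have $N_x^\pm(\pm(D-1)e)=1$. So (14) gives
$$\sigma\big(T((D-1)e)-T(-(D-1)e)\big)(y)\ge2(D-M^2)-4\varepsilon .$$
For $y\in Y^{(\alpha)}$ and small $\varepsilon$, this contradicts (13).

**Step 3: each $y$ is related to only finitely many $x$.** Suppose not. Then three distinct points $x_1,x_2,x_3\in\Omega$ are related to $y$ with the same $\sigma$, and with constants within $\varepsilon$ of a common number $c$. The function $V(f)=\sigma Tf(y)-c$ satisfies
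$$D-DN_{x_i}^+(f)-3\varepsilon\le V(f)\le-D+DN_{x_i}^-(f)+3\varepsilon\qquad(i=1,2,3).\tag{15}$$

We first construct, for each $\tau=\pm1$, a function $G^\tau\in C(X)$ with
$$\tau V(G^\tau)\ge a-3\varepsilon,\quad\|G^\tau\|\le d+\varepsilon,\quad G^\tau(x_1)=a+O(\varepsilon),\quad G^\tau(x_2)=-a+O(\varepsilon).\tag{16}$$
Take disjointly supported bumps $u_i$ at $x_i$. For $p\in[-1,1]^2$ put
$$F_p=\tau\theta e+p_1u_1+p_2u_2+\tau u_3,\qquad G_p=S(TF_p+\sigma\tau a\mathbf 1).$$
Since $N^\tau_{x_3}(F_p)=1$, (15) gives $\tau V(F_p)\ge-3\varepsilon$. Hence $\tau V(G_p)\ge a-3\varepsilon$. Also $\|G_p-F_p\|\le a+\varepsilon$, so $\|G_p\|\le d+\varepsilon$ by (11).

The map
$$p\mapsto p+(a,-a)-\big(G_p(x_1),G_p(x_2)\big)$$
has coordinates bounded by $2a+\theta+\varepsilon=1+\varepsilon$, and it is Lipschitz up to an additive error $O(\varepsilon)$. It is therefore within $O(\varepsilon)$ of a continuous self-map of $[-1,1]^2$. If $p$ is a Brouwer fixed point of that self-map, then $G^\tau=G_p$ satisfies (16).

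Next choose disjoint neighbourhoods $U_1\ni x_1$ and $U_2\ni x_2$ so small that both $G^+$ and $G^-$ equal $a+O(\varepsilon)$ on $U_1$ and $-a+O(\varepsilon)$ on $U_2$. Take bumps $v_i$ at $x_i$ in $U_i$, and let
$$A=2v_1-2v_2 .$$
Since $\max\{a,2-a\}=d$, we have $\|A-G^\tau\|\le d+O(\varepsilon)$ for both signs. Fix $\tau$ such that $\tau V(A)\ge0$, and write $G=G^\tau$. By (6) and (11),
$$\|TA-TG\|\le R+R'+O(\varepsilon).$$
Define $g\in C(Y)$ and $f\in C(X)$ by
$$\sigma\tau g=\min\{\sigma\tau\,TA+R,\ \ \sigma\tau\,TG+R'\},\qquad f=Sg .$$
Evaluating at $y$ gives
$$\tau V(f)=\min\{\tau V(A)+R,\ \tau V(G)+R'\}\ge R-3\varepsilon .\tag{17}$$

We also have $\|g-TA\|\le R+O(\varepsilon)$ and $\|g-TG\|\le R'+O(\varepsilon)$. By (6),
$$\|f-A\|\le R+O(\varepsilon),\qquad\|f-G\|\le R'+O(\varepsilon).$$
Using the first bound outside $U_1\cup U_2$ and the second on $U_1\cup U_2$, we get $\|f\|\le R+O(\varepsilon)$. The first bound also gives
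$$f(x_1)\ge2-R-O(\varepsilon),\qquad f(x_2)\le-2+R+O(\varepsilon).$$
Thus $N_{x_1}^+(f)$ and $N_{x_2}^-(f)$ are both at most $R+\theta+O(\varepsilon)$. By (15),
$$|V(f)|\le D(R+\theta-1)+O(\varepsilon).$$
For small $\varepsilon$, this contradicts (17) and (12).

**Step 4: ranks.** We show by induction on $\beta$ that every $x\in\Omega\cap X^{(\beta)}$ is related to a point of $Y^{(\beta)}$. The case $\beta=0$ is in Step 2. Limit ordinals follow from compactness, because $\{y:x\sim y\}$ is closed.

Let $x\in\Omega\cap X^{(\beta+1)}$. Choose a net $x_i\to x$ in $(\Omega\cap X^{(\beta)})\setminus\{x\}$, and points $y_i\in Y^{(\beta)}$ with $x_i\sim y_i$. Passing to a subnet, $y_i\to y\in Y^{(\beta)}$, and then $x\sim y$. If $y$ were isolated in $Y^{(\beta)}$, we would have $y_i=y$ eventually. Then $y$ would be related to infinitely many points, contrary to Step 3. So $y\in Y^{(\beta+1)}$.

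Since $\Omega$ meets $X^{(\alpha)}$, some point of $\Omega$ is related to a point of $Y^{(\alpha)}$. This contradicts Step 2 and proves Theorem C. ∎

## References

- **[A]** D. Amir, *On isomorphisms of continuous function spaces*, Israel J. Math. 3 (1965), 205–210.
- **[BL]** Y. Benyamini and J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, Vol. 1, Amer. Math. Soc., 2000.
- **[Ca]** M. Cambern, *On isomorphisms with small bound*, Proc. Amer. Math. Soc. 18 (1967), 1062–1066.
- **[Co]** H. B. Cohen, *A bound-two isomorphism between $C(X)$ Banach spaces*, Proc. Amer. Math. Soc. 50 (1975), 215–217.
- **[DK]** Y. Dutrieux and N. J. Kalton, *Perturbations of isometries between $C(K)$-spaces*, Studia Math. 166 (2005), 181–197.
- **[GP1]** E. M. Galego and A. L. Porto da Silva, *An optimal nonlinear extension of Banach–Stone theorem*, J. Funct. Anal. 271 (2016), 2166–2176.
- **[GP2]** E. M. Galego and A. L. Porto da Silva, *Quasi-isometries on subsets of $C_0(K)$ and $C_0^{(1)}(K)$ spaces which determine $K$*, Proc. Amer. Math. Soc. 147 (2019), 3455–3470.
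- **[GP3]** E. M. Galego and A. L. Porto da Silva, *Small isomorphisms of $C_0(K)$ onto $C_0(S)$ generate a unique homeomorphism of $K$ onto $S$ similar to that of isometries*, Pacific J. Math. 310 (2021), 23–48.
- **[GKL]** G. Godefroy, N. J. Kalton and G. Lancien, *Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms*, Geom. Funct. Anal. 10 (2000), 798–820.
- **[G1]** R. Górak, *Coarse version of the Banach–Stone theorem*, J. Math. Anal. Appl. 377 (2011), 406–413; arXiv:1005.0937.
- **[G2]** R. Górak, *Perturbations of isometries between Banach spaces*, arXiv:1105.0854.
- **[Go]** Y. Gordon, *On the distance coefficient between isomorphic function spaces*, Israel J. Math. 8 (1970), 391–397.
- **[J]** K. Jarosz, *Nonlinear generalizations of the Banach–Stone theorem*, Studia Math. 93 (1989), 97–107.
- **[MS]** S. Mazurkiewicz and W. Sierpiński, *Contribution à la topologie des ensembles dénombrables*, Fund. Math. 1 (1920), 17–27.
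- **[PS]** A. Procházka and L. Sánchez-González, *Low distortion embeddings between $C(K)$ spaces*, arXiv:1408.0211.
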